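\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\wh}{\widehat}
\newcommand{\w}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
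\numberwithin{equation}{section}

\begin{document}

\title[Invariant characters in invariant blocks]
{Invariant characters in invariant blocks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coprime action, blocks, Brauer characters}
\subjclass[2020]{20C15, 20C20, 20C33}

\begin{abstract}
Malle, Navarro and Sp\"ath proved that a $p$-block which is invariant under a
coprime action contains an invariant irreducible character and an invariant
irreducible Brauer character. We give a shorter proof, which treats the two
kinds of characters together.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $A$ act on a finite group $G$ of coprime order. By the
correspondences of Glauberman and Isaacs, the irreducible characters of $G$
fixed by $A$ are in bijection with those of $\bC_G(A)$. In \cite{Na94}, Navarro
asked how much of this theory survives modulo a prime $p$. The analogous count
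of Brauer characters was obtained only recently, for $p>3$, by Feng and Wu
\cite{FW}. Problem~6 of \cite{Na94} concerns a single block, and it was settled
by Malle, Navarro and Sp\"ath \cite{MNS}.

\begin{thm}[Malle--Navarro--Sp\"ath]\label{main}
Let $A$ and $G$ be finite groups of coprime orders, with $A$ acting on $G$ by
automorphisms. For a $p$-block $B$ of $G$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $A$ stabilizes $B$;
\item $A$ fixes a character in $\Irr(B)$;
\item $A$ fixes a character in $\IBr(B)$.
\end{enumerate}
\end{thm}

A character determines its block, so only the implications from (i) need proof.
The purpose of this note is to simplify that proof. The overall plan is due to
\cite{MNS}: one reduces to quasi-simple groups by means of Dade's ramification
group, and then uses the classification of finite simple groups, Lusztig series,
and the theorems of Humphreys and of Brou\'e and Michel. No result of \cite{MNS}
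is assumed here, and there are three simplifications.

The main one is in the reduction. Sections~3--5 of \cite{MNS} compare blocks
across an isomorphism of character triples. They rest on a Gallagher theorem for
blocks, a bijection for characters of relative defect zero, Murai's description
of the ramification group, a theorem of Koshitani and Sp\"ath, and the
Harris--Kn\"orr correspondence. Working from Dade's original definition
\cite{Da}, we replace all of these by an application of Nakayama's lemma.
Secondly, Brauer characters and central characters of quasi-simple groups are
handled by one elementary lemma on cyclic actions. This removes the two
type-by-type tables of \cite{MNS}, Steinberg's tensor product theorem and the
study of Sylow subgroups. Thirdly, a counting argument replaces the result of
\cite{MN} on the action of automorphisms within a Lusztig series. The induction
also gives slightly more: the invariant character can be chosen above a
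prescribed invariant character of a normal subgroup (Theorem~\ref{relative}).

Section~\ref{sec:qs} deals with quasi-simple groups. Section~\ref{sec:dade}
proves the two properties of the ramification group that we need, and
Section~\ref{sec:triples} compares the blocks above an invariant character with
those of a central extension. The induction is carried out in
Section~\ref{sec:red}.

\section{Quasi-simple groups and their direct products}\label{sec:qs}

Our notation follows \cite{Is} and \cite{Na}. The symbol $\I$ stands for either
$\Irr$ or $\IBr$, and a subscript $A$ denotes the set of $A$-fixed points. Let
$(K,\cO,k)$ be a $p$-modular system with $\cO$ complete, $k$ algebraically closed
and $K$ large enough for the groups that occur. Put
\[ (\FF,R)=(K,\cO)\ \text{ if }\I=\Irr,\qquad (\FF,R)=(k,k)\ \text{ if }\I=\IBr. \]
Thus $\I(G)$ labels the simple $\FF G$-modules. A \emph{block} of an algebra is a
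primitive idempotent of its centre, and the blocks of $G$ are identified with
those of $RG$. For $N\lhd G$ and $\theta\in\I(N)$, we write $\bl(\theta)$ for the
block of $\theta$, and $\I(B|\theta)$ for $\I(B)\cap\I(G|\theta)$. The following
facts are standard.

\begin{enumerate}[\rm(F1)]
\item (Glauberman's lemma.) Let $A$ act coprimely on $X$. If the semidirect
product $XA$ acts on a non-empty set on which $X$ is transitive, then $A$ has a
fixed point. Intersection with $\bC_X(A)$ is a bijection from the $A$-stable
classes of $X$ to the classes of $\bC_X(A)$. See \cite[(13.8)--(13.10)]{Is}; the
solvability hypothesis made there holds by the odd order theorem.

\item Let $A=\langle a\rangle$ act coprimely on $G$. Then
$|\Irr_A(G)|=|\Irr(\bC_G(A))|$, and each $\chi\in\Irr_A(G)$ has an extension to
$GA$ that does not vanish at $a$. If $N\lhd G$ is $A$-stable, then every
$\theta\in\Irr_A(N)$ lies under some $\chi\in\Irr_A(G)$. See
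\cite[(13.1), (13.6), (13.31)]{Is}.

\item The blocks of $N\lhd G$ covered by a block $B$ of $G$ form a $G$-orbit, and
$\I(B|\theta)\ne\emptyset$ if and only if $B$ covers $\bl(\theta)$. See
\cite[(9.2)--(9.4)]{Na}.

\item If $G/N$ is abelian, then $\Hom(G/N,\FF^\times)$ acts transitively on
$\I(G|\theta)$ by multiplication, and hence on the blocks covering $\bl(\theta)$.
Indeed, if $V$ and $V'$ are simple modules above $\theta$, then the
$\FF[G/N]$-module $\Hom_{\FF N}(V,V')$ has a one-dimensional submodule.
\end{enumerate}

The goal of this section is the following statement.

\begin{thm}\label{qs}
Let $A$ act coprimely on a quasi-simple group $G$ and centralize $\bZ(G)$. Let
$\nu\in\I(\bZ(G))$. Then $A$ has a fixed point in $\I(G|\nu)$, and in $\I(B|\nu)$
for every $A$-invariant block $B$ of $G$ covering $\bl(\nu)$.
\end{thm}

The acting group will turn out to be cyclic. For such a group it is enough to
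find a single invariant ordinary character in the block.

\begin{lem}\label{cyclic}
Let $A=\langle a\rangle$ act coprimely on a finite group $G$ and centralize
$Z\le\bZ(G)$. Let $\nu\in\I(Z)$, and let $B$ be a block of $G$ covering
$\bl(\nu)$. If $A$ has a fixed point in $\Irr(B)$, then it has one in $\I(B|\nu)$.
\end{lem}

\begin{proof}
We may assume that $p$ divides $|G|$, so that $a$ is $p$-regular. By (F2), an
invariant $\chi\in\Irr(B)$ has an extension $\wh\chi$ to $GA$ with
$\wh\chi(a)\ne0$. The block $\wh B=\bl(\wh\chi)$ covers only $B$.

It suffices to find $\psi\in\I(\wh B|\nu)$ with $\psi(a)\neq0$. Indeed, a proper
subgroup of $GA$ containing $G$ is normal and does not contain $a$, so $\psi$ is
not induced from it. By the Clifford correspondence, $\psi_G$ is then a multiple
of an $A$-invariant member of $\I(B|\nu)$.

If $\I=\IBr$, some irreducible Brauer constituent of $\wh\chi$ is non-zero at
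$a$. It lies above $\nu$, the only irreducible Brauer character in $\bl(\nu)$.

If $\I=\Irr$, let $P$ be the Sylow $p$-subgroup of $Z$. A character in $\wh B$
lies above $\nu$ as soon as it lies above $\nu_P$. For $1\ne z\in P$ the element
$za$ is $p$-singular, so
$\sum_{\psi\in\Irr(\wh B)}\psi(za)\overline{\psi(a)}=0$ by weak block
orthogonality \cite[(3.7)]{Na}. As $P$ is central in $GA$, we get
\[ |P|\sum_{\psi\in\Irr(\wh B|\nu)}|\psi(a)|^2
 =\sum_{z\in P}\overline{\nu(z)}\sum_{\psi\in\Irr(\wh B)}\psi(za)\overline{\psi(a)}
 =\sum_{\psi\in\Irr(\wh B)}|\psi(a)|^2>0. \qedhere \]
\end{proof}

We now set up the proof of Theorem~\ref{qs}. We may assume that $A$ acts
faithfully and has order $m>1$. Then $A$ embeds in $\Aut(S)$, where
$S=G/\bZ(G)$. The outer automorphism groups of the alternating groups, the
sporadic groups and the Tits group are $2$-groups. So $S$ is of Lie type by the
classification, and $A$ is conjugate to a group of field automorphisms by
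\cite[Thm.~2.5.12]{GLS} and the Schur--Zassenhaus theorem. Hence there are a
simple simply connected algebraic group $\bG$ and a Steinberg endomorphism
$\sigma$ of $\bG$ such that
\[ S=\bG^F/\bZ(\bG^F)\quad\text{with }F=\sigma^m, \]
and $A$ is generated by the automorphism induced by $\sigma$. (If $S$ is twisted,
then so is $\sigma$. This can be arranged because the order of the twist divides
$|S|$ and is therefore prime to $m$.) Let $W$ be the Weyl group of $\bG$. Then
\begin{equation}\label{primes}
\text{no prime $\ell$ with $\ell\mid |W|$ or $\ell\le|\bZ(\bG^F)|$ divides $m$.}
\end{equation}
Indeed, such a prime divides $|S|$. This is clear for $\ell\le3$, since only the
Suzuki groups have order prime to $3$, and for them $|W|=8$ and $\bZ(\bG^F)=1$.
For $\ell\ge5$, the group is defined over some field $\FF_q$, and the order
formulas \cite[Table~24.1]{MT} show that $q(q^{\ell-1}-1)$ divides $|\bG^F|$.

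Among the groups with an exceptional Schur multiplier \cite[Table~24.3]{MT}, only
${}^2B_2(8)$ has a non-trivial coprime automorphism. That automorphism acts
irreducibly on the multiplier $2^2$, so in this case our hypothesis forces $G=S$.
Thus $G$ is always an $A$-equivariant central quotient of $\bG^F$. By
\eqref{primes}, $A$ centralizes $\bZ(\bG^F)$. Two characters of $G$ lie in the
same block if and only if their inflations to $\bG^F$ do
\cite[(9.9), (9.10)]{Na}. So we may assume that $G=\bG^F$.

Choose a $\sigma$-stable maximal torus $\bT$ of $\bG$, and form the regular
embedding of $\bG$ into
\[ \bH=(\bG\times\bT)/\{(z,z^{-1})\mid z\in\bZ(\bG)\}, \]
a connected reductive group with connected centre \cite[\S1.7]{GM}. The
endomorphisms induced by $\sigma$ and $F$ on $\bH$, and their duals on the dual
group $\bH^*$, are denoted by the same letters. Put
\[ H=\bH^F,\quad H^*=\bH^{*F},\quad H_0=\bH^\sigma,\quad H_0^*=\bH^{*\sigma}. \]
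Then $H/G$ is abelian, and $|H^*|=|H|=|G|\,|\bT^F|$ is prime to $m$. So $A$ acts
coprimely on $H$ and $H^*$, with fixed point groups $H_0$ and $H_0^*$. We use
three results on Lusztig series. They hold for all Steinberg endomorphisms, in
particular for $\sigma$ in place of $F$.

\begin{enumerate}[\rm(L1)]
\item The set $\Irr(H)$ is the disjoint union of the series $\cE(H,s)$, indexed by
the semisimple classes of $H^*$. Composition with $\sigma$ maps $\cE(H,s)$ onto
$\cE(H,\sigma(s))$. See \cite[\S2.6]{GM} and \cite[Prop.~7.2]{Ta}.

\item The reductive group $\bC_{\bH^*}(s)$ is connected \cite[Thm.~4.5.9]{Ca}.
The number $|\cE(H,s)|$ depends only on the Coxeter diagram of this group
together with the symmetry induced on it by $F$. See \cite[Thm.~4.23]{Lu} and
\cite[\S\S2.4, 2.6]{GM}.

\item (Brou\'e--Michel, Hiss.) Suppose that $p$ is not the characteristic of
$\bH$, and let $s\in H^*$ be a semisimple $p'$-element. The union of the
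$\cE(H,st)$, for $t$ a $p$-element of $\bC_{H^*}(s)$, is a union of blocks, and
each of these blocks meets $\cE(H,s)$. See \cite{BM}, \cite{Hi}, and also
\cite[Thm.~9.12]{CE}, \cite[\S9]{BR}.
\end{enumerate}

The statement of the next lemma goes back to \cite[Prop.~3.5]{MN}; see \cite{Co}
for a related result on automorphisms of large prime order. We prove it by
counting.

\begin{lem}\label{series}
If the $H^*$-class of a semisimple element $s$ is $A$-stable, then $A$ fixes
every character in $\cE(H,s)$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a set of representatives of the semisimple classes of $H_0^*$. By
(F1), it also represents the $A$-stable semisimple classes of $H^*$.

For $s\in\Sigma$, choose a $\sigma$-stable maximal torus in a $\sigma$-stable
Borel subgroup of $\bC_{\bH^*}(s)$. Let $\Delta$ be the resulting Coxeter diagram
and $\tau$ its symmetry induced by $\sigma$, so that $F$ induces $\tau^m$. On the
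Weyl group of $\bH^*$ relative to this torus, $\sigma$ acts as the product of an
inner automorphism and a diagram automorphism. Hence every prime dividing the
order of $\tau$ divides $|W|$, and $\langle\tau^m\rangle=\langle\tau\rangle$ by
\eqref{primes}. The isomorphism type of $(\Delta,\tau)$ depends only on $\Delta$
and $\langle\tau\rangle$: it is given by the orbits on the components, together
with the order of the group that the stabilizer of each component induces on it.
So $|\cE(H,s)|=|\cE(H_0,s)|$ by (L2). With (F2), this gives
\[ \sum_{s\in\Sigma}|\cE(H,s)|=\sum_{s\in\Sigma}|\cE(H_0,s)|=|\Irr(H_0)|=|\Irr_A(H)|. \]
By (L1) we have $\Irr_A(H)\subseteq\bigcup_{s\in\Sigma}\cE(H,s)$, so these two
sets are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qs}]
By (F2), some $A$-invariant ordinary character of $G$ lies above a linear
character in $\bl(\nu)$. So $\bl(\nu)$ is covered by an $A$-invariant block, and
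only the assertion on $B$ needs proof. By Lemma~\ref{cyclic}, it suffices to find
an $A$-invariant character in $\Irr(B)$.

Suppose that $p$ is the characteristic of $\bG$. The Steinberg character forms a
block, and the other blocks are distinguished by the character of $\bZ(G)$ that
they cover (\cite{Hu}, \cite[Thm.~6.18]{CE}). If $B$ contains the trivial or the
Steinberg character, we are done. Otherwise $\Irr(B)=\Irr(G|\mu)$ for some
$\mu\in\Irr(\bZ(G))$, and (F2) applies.

Suppose now that $p$ is not the characteristic of $\bG$. By (F4) and (F1), some
$A$-invariant block $\w B$ of $H$ covers $B$. By (L3), there is a unique class of
semisimple $p'$-elements $s\in H^*$ such that $\w B$ meets $\cE(H,s)$. This class
is $A$-stable by (L1), so Lemma~\ref{series} yields an $A$-invariant
$\w\chi\in\Irr(\w B)$. The irreducible constituents of $\w\chi_G$ that lie in $B$
form one orbit under the stabilizer $H_B$. By (F1), $A$ fixes one of them.
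\end{proof}

The passage to several factors is the same as in \cite{MNS}.

\begin{cor}\label{product}
Let $A$ act coprimely on $L=L_1\times\dots\times L_n$, permuting the quasi-simple
factors $L_i$ transitively. Suppose that $\bN_A(L_1)$ centralizes $\bZ(L_1)$, and
let $\nu\in\I_A(\bZ(L))$. Then $A$ has a fixed point in $\I(L|\nu)$, and in
$\I(B|\nu)$ for every $A$-invariant block $B$ of $L$ covering $\bl(\nu)$.
\end{cor}

\begin{proof}
Write $\nu=\nu_1\times\dots\times\nu_n$ and $B=B_1\times\dots\times B_n$. The set
in question is the product of the sets $\I(L_i|\nu_i)$, or of the sets
$\I(B_i|\nu_i)$, and $A$ permutes these. By Theorem~\ref{qs}, the first of them
contains an $\bN_A(L_1)$-invariant character $\psi_1$. Put $\psi_i=\psi_1^a$ for
any $a\in A$ with $L_1^a=L_i$. This does not depend on the choice of $a$, so
$\psi_1\times\dots\times\psi_n$ is $A$-invariant.
\end{proof}

\section{The ramification group}\label{sec:dade}

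Let $N\lhd G$, and let $b$ be a $G$-invariant block of $N$. Following Dade
\cite{Da}, consider the centralizer $\cC$ of $N$ in $RGb$. It is graded,
\[ \cC=\bigoplus_{x\in G/N}\cC_x, \]
where $\cC_x$ consists of the elements supported on the coset $x$. The ring
$\cC_1=\bZ(RNb)$ is local and central in $\cC$. The \emph{ramification group}
$G[b]$ is the union of those cosets $x$ for which $\cC_x$ contains a unit of
$\cC$. It is a subgroup containing $N$, and it is stable under all automorphisms
of $G$ that stabilize $N$ and $b$. In particular it is normal. We need only the
two extreme cases of Dade's theory.

\begin{lem}\label{dade}
In this situation the following hold.
\begin{enumerate}[\rm(a)]
\item If $G[b]=N$, then only one block of $G$ covers $b$.
\item If $G[b]=G$, then every $\theta\in\I(b)$ is $G$-invariant, and the blocks
of $\cC$ are the blocks of $G$ covering $b$.
\end{enumerate}
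\end{lem}

\begin{proof}
(a) Let $\mathfrak m$ be the maximal ideal of $\cC_1$. Since $\cC$ is finitely
generated as an $R$-module, one-sided inverses in $\cC$ are two-sided. Hence
$\cC_x\cC_{x^{-1}}\subseteq\mathfrak m$ for $x\ne1$, and
$J=\mathfrak m\oplus\bigoplus_{x\ne1}\cC_x$ is an ideal. In a product of $|G:N|$
homogeneous elements of $J$, some non-empty consecutive subproduct has degree
$1$, by the pigeonhole principle. So $J^{|G:N|}\subseteq\mathfrak m\cC$, and $J$
lies in the radical of $\cC$. As $\cC/J$ is a field, $b$ is the only non-zero
idempotent of $\cC$. Every block of $G$ covering $b$ lies in $\cC$, and so
equals $b$.

(b) For $g\in G$, choose a unit $c\in\cC_{gN}$. Then $gb=cu$ with $u$ a unit of
$RNb$. So $g$ acts on $RNb$ as an inner automorphism and fixes $\theta$.
Moreover $RGb=\cC\cdot RNb$, whence $\bZ(\cC)=\bZ(RGb)$.
\end{proof}

\section{Character triples and blocks}\label{sec:triples}

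We now pass from a character triple to a central extension. The bijection below
is that of classical Clifford theory, and the assertion on blocks is a form of
\cite[Prop.~5.2]{MNS}.

\begin{prop}\label{triple}
Let $A$ act coprimely on $G$, and let $G/N$ be a non-abelian chief factor of
$GA$. Let $\theta\in\I(N)$ be $GA$-invariant, and put $b=\bl(\theta)$. Then there
are $L$ and $\nu$ as in Corollary~\ref{product} and an $A$-equivariant bijection
\[ \I(G|\theta)\longrightarrow\I(L|\nu). \]
If $G[b]=G$, then two characters lie in the same block of $G$ if and only if
their images lie in the same block of $L$.
\end{prop}

The comparison of blocks rests on the following well-known lemma, a form of
M\"uller's theorem on blocks of algebras that are finite over their centre.

\begin{lem}\label{central}
Let $\Gamma$ be an $R$-algebra that is finitely generated as an $R$-module. Let
$\Gamma\to\Gamma'$ be a surjective algebra homomorphism whose kernel is generated
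by central elements. Then the blocks of $\Gamma'$ are the non-zero images of the
blocks of $\Gamma$.
\end{lem}

\begin{proof}
Treating one block at a time, we may assume that $\bZ(\Gamma)$ is local and
$\Gamma'\ne0$. The kernel is then $\mathfrak i\Gamma$ for a proper ideal
$\mathfrak i$ of $\bZ(\Gamma)$, so it lies in the radical. As $R$ is complete,
any central idempotent of $\Gamma'$ lifts to an idempotent $f\in\Gamma$. The
$\bZ(\Gamma)$-module $Y=f\Gamma(1-f)$ lies in the kernel, so
$Y=fY(1-f)\subseteq\mathfrak iY$. By Nakayama's lemma $Y=0$, and likewise
$(1-f)\Gamma f=0$. Hence $f$ is central, and so it is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{triple}]
Let $V$ be a simple $\FF N$-module affording $\theta$, with annihilator
$\mathfrak a$, and let $\pi:\FF G\to Q=\FF G/\mathfrak a\FF G$ be the quotient
map. The algebra $Q$ is graded by $G/N$, with $Q_1=\End_\FF(V)$ and
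$Q_{gN}=\pi(g)Q_1$. So $Q=Q_1\otimes_\FF E$, where $E$ is the centralizer of
$Q_1$. By the Skolem--Noether theorem, each homogeneous component $E_x$ of $E$ is
spanned by a unit. The group $A$ acts on $E$ by $\FF$-algebra automorphisms,
compatibly with its action on $G/N$. The map $U\mapsto V\otimes U$ is a bijection
from the simple $E$-modules to $\I(G|\theta)$. It is $A$-equivariant, because $U$
is the only simple constituent of the restriction of $V\otimes U$ to $E$.

Write $G/N=S_1\times\dots\times S_n$, where $A$ permutes the simple groups $S_i$
transitively. The homogeneous units of $E$ with degree in $S_i$ form a central
extension of $S_i$ by $\FF^\times$. Let $L_i$ be its derived subgroup. This is a
perfect central extension of $S_i$, so it is a finite quasi-simple group whose
order has the same prime divisors as $|S_i|$. Its centre consists of scalars. For
$i\ne j$ the group $[L_i,L_j]$ consists of scalars, so it is trivial by the three
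subgroups lemma.

Thus $A$ acts coprimely on the external direct product
$L=L_1\times\dots\times L_n$, and multiplication in $E$ defines an
$A$-equivariant homomorphism $\rho:\FF L\to E$. It restricts to an $A$-invariant
homomorphism $\nu:\bZ(L)\to R^\times$, which we view as a member of $\I(\bZ(L))$.
The pair $(L,\nu)$ satisfies the hypotheses of Corollary~\ref{product}. A
transversal of $\bZ(L)$ in $L$ is mapped to a basis of $E$. So $\rho$ is
surjective, and its kernel, on $\FF L$ as well as on $RL$, is generated by the
central elements $z-\nu(z)$ with $z\in\bZ(L)$. This identifies the simple
$E$-modules with $\I(L|\nu)$ and gives the bijection.

Now let $G[b]=G$. In the algebra $\cC$ of Section~\ref{sec:dade}, choose units
$c_x\in\cC_x$, so that $\cC_x=c_x\cC_1$. We have $\pi(b)=1$ and
$\pi(\cC)\subseteq E$. On $\cC_1=\bZ(RNb)$ the map $\pi$ is the central character
of $\theta$, with image $R$. Therefore
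\[ E_x=\FF\,\pi(c_x),\qquad \pi(\cC)=\bigoplus_{x\in G/N}R\,\pi(c_x), \]
and the kernel of $\pi$ on $\cC$ is generated by its intersection with the
central subring $\cC_1$.

Scalars do not affect commutators, so $\rho(L)$ is generated by commutators of
the elements $\pi(c_x)$. It therefore consists of units of $\pi(\cC)$. As it
meets every $E_x$, we obtain
\[ \rho(RL)=\pi(\cC). \]
Call this algebra $E_R$, and apply Lemma~\ref{central} to both maps
\[ \cC\xrightarrow{\ \pi\ }E_R\xleftarrow{\ \rho\ }RL. \]
By Lemma~\ref{dade}(b), the blocks of $E_R$ are the non-zero images of the blocks
of $G$ covering $b$. They are also the non-zero images of the blocks of $L$. So
the partitions of $\I(G|\theta)$ and of $\I(L|\nu)$ into blocks both correspond
to the partition of the simple $E$-modules by the blocks of $E_R$.
\end{proof}

\section{Reduction}\label{sec:red}

Theorem~\ref{main} follows from the case $N=1$ of part (b) of the next result.

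\begin{thm}\label{relative}
Let $A$ act coprimely on $G$, let $N\lhd G$ be $A$-stable, and let
$\theta\in\I_A(N)$. Then $A$ has a fixed point
\begin{enumerate}[\rm(a)]
\item in $\I(G|\theta)$;
\item in $\I(B|\theta)$, for every $A$-invariant block $B$ of $G$ covering
$b=\bl(\theta)$.
\end{enumerate}
\end{thm}

We argue by induction on $|G:N|$, and for a given index we prove (a) before (b).
The case $N=G$ is trivial, so let $N<G$.

\begin{lem}\label{chief}
It suffices to treat the case where $G/N$ is a non-abelian chief factor of $GA$.
\end{lem}

\begin{proof}
Suppose that $N<M<G$ with $M\lhd GA$. For (a), apply induction first to $M/N$ and
then to $G/M$. For (b), consider the non-empty $A$-stable set of blocks of $M$
that cover $b$ and are covered by $B$. The stabilizer $G_b$ is transitive on it.
Indeed, by (F3) any two of its members have the form $c$ and $c^g$ with $g\in G$.
As $c^g$ covers both $b$ and $b^g$, we have $gy\in G_b$ for some $y\in M$, and
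$c^{gy}=c^g$. By (F1), the set has an $A$-invariant member $c$. Induction now
gives an $A$-invariant $\eta\in\I(c|\theta)$, and then an $A$-invariant character
in $\I(B|\eta)\subseteq\I(B|\theta)$.

Suppose that $G/N$ is abelian. By (F4), the group $\Hom(G/N,\FF^\times)$ is
transitive on $\I(G|\theta)$, and so the stabilizer of $B$ in this group is
transitive on $\I(B|\theta)$. Both parts follow from (F1).
\end{proof}

\begin{lem}\label{stable}
We may further assume that $\theta$ is $G$-invariant and, in {\rm(b)}, that
$G[b]=G$.
\end{lem}

\begin{proof}
In (a), induction of characters is an $A$-equivariant bijection
$\I(G_\theta|\theta)\to\I(G|\theta)$. So we are done if $G_\theta<G$.

In (b), the Fong--Reynolds theorem \cite[(9.14)]{Na} gives a unique block $B_1$
of $G_b$ that covers $b$ and induces $B$, and induction of characters maps
$\I(B_1|\theta)$ into $\I(B|\theta)$. By uniqueness $B_1$ is $A$-invariant, so we
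are done if $G_b<G$. Otherwise $G[b]$ is defined and normal in $GA$, hence equal
to $N$ or $G$. If $G[b]=N$, then $\I(B|\theta)=\I(G|\theta)$ by
Lemma~\ref{dade}(a), and part (a) applies. If $G[b]=G$, then $\theta$ is
$G$-invariant by Lemma~\ref{dade}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}]
By Lemmas~\ref{chief} and~\ref{stable}, Proposition~\ref{triple} provides an
$A$-equivariant bijection $\I(G|\theta)\to\I(L|\nu)$. In (b), it maps the
non-empty $A$-stable set $\I(B|\theta)$ onto $\I(B'|\nu)$ for some block $B'$ of
$L$, which is therefore $A$-invariant and covers $\bl(\nu)$. Both parts now
follow from Corollary~\ref{product}.
\end{proof}

\end{document}
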